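# A random-walk proof of the fractal uncertainty principle for Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knutsen proved that a function in a Bargmann–Fock space, or a short-time Fourier transform with Gaussian window, has at most a fraction $Ch^\beta$ of its mass on a set that is porous on scales $h$ to $1$. We give a half-page proof from first principles. A random walk with shrinking steps is very likely to be trapped in a hole of the set. Its endpoint has a rotation-invariant law, so one application of the mean value property finishes the argument. The constants are explicit. We also show that $C$ must depend on the Lebesgue exponent $p$, contrary to the original statement, and that our dependence on $p$ is optimal.

## 1. The theorem and earlier proofs

Balls are open, and $|E|$ denotes Lebesgue measure on $\mathbb C^d\cong\mathbb R^{2d}$. Let $0<\nu<1$ and $0<h\le1$. A Borel set $\Omega\subset\mathbb C^d$ is **$\nu$-porous on scales $h$ to $1$** if every ball $B_r(z)$ with $h\le r\le 1$ contains a ball $B_{\nu r}(y)$ with $|\Omega\cap B_{\nu r}(y)|=0$. We call the smaller ball a *hole*. Put

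$$
q=\frac{\nu}{3},\qquad \theta=1-\Big(\frac\nu2\Big)^{2d},\qquad \beta=\beta(\nu,d)=\frac{\log\theta}{\log q}\in(0,1).
$$

**Theorem 1.** *Let $\Omega\subset\mathbb C^d$ be $\nu$-porous on scales $h$ to $1$. For every $1\le p<\infty$ and every entire function $F$,*

$$
\int_\Omega |F(z)|^pe^{-p\pi|z|^2/2}\,dz\;\le\;2\,(h\sqrt p)^{\beta}\int_{\mathbb C^d}|F(z)|^pe^{-p\pi|z|^2/2}\,dz. \tag{1}
$$

The integral on the right is $\|F\|_p^p$, where $\|\cdot\|_p$ is the norm of the Fock space $\mathcal F^p$.

This is Knutsen's main theorem [9, Theorem 3.1], a phase-space analogue of the fractal uncertainty principle of Bourgain and Dyatlov [2], with one necessary correction. In [9] the factor is $Ch^\beta$, and both $C$ and $\beta$ are said to depend only on $\nu$ and $d$. **The independence of $C$ from $p$ is false**, as Section 3 shows. Theorem 1 proves everything else in that statement, including the independence of $\beta$ from $p$. Its constant $C=2p^{\beta/2}$ has the slowest growth in $p$ possible for this exponent.

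### Earlier proofs

The only published proof I know is Knutsen's. It runs as follows.

1. It proves a weighted sub-mean-value inequality on balls.
2. It proves that thickenings of porous sets are porous, and tracks the porosity constants along a chain of about $\log(1/h)$ thickenings.
3. It applies the inequality to $F$ at every link of the chain. Each link gains a factor from porosity and loses one from the Gaussian weight.
4. It compares gains with losses, and cuts the chain before the losses dominate.
5. It treats the dependence on $p$ by complex interpolation.

A shorter route can be assembled from the literature, and it is the fairer benchmark. The large sieve method of Donoho and Logan [4], adapted to phase space by Abreu and Speckbacher [1], bounds the concentration by a multiple of $\sup_z|\Omega\cap B_R(z)|$; see also [9, Lemma 3.3]. One then needs the volume estimate for porous sets. This is proved either by a covering theorem and a recursion over shells [8, Lemma 2.1], or with grids [3, Appendix A], [7, Appendix A]. The grid proof converts porosity on balls to porosity on cubes, counts the surviving cubes in each generation, and converts back to balls.

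### What is new

The new ingredient is the averaging measure. In place of the uniform measure on a ball, we use a measure that is both *rotation-invariant* and *self-similar*.

- Rotation invariance lets us use the holomorphy of $F$ just once. There is no chain of thickened sets, no competition between gains and losses, and no interpolation.
- Self-similarity lets us apply the definition of porosity exactly as it stands. Conditioning on one step of a walk replaces the volume estimate, with its grids or coverings.

The proof uses only the mean value property on a circle, Jensen's inequality and Fubini's theorem. It also gives the dimension-free constant in (1) and the correct dependence on $p$. I do not claim that $\beta$ is optimal.

Several ideas are borrowed. Averaging and then exchanging integrals is the large sieve argument of [1, 4, 9]. Gaining a fixed factor per scale is standard in this subject [2], and the values of $q$ and $\theta$ occur in [9]. Our measure can be viewed as a composition of ball averages at Knutsen's scales, moved by duality from the function to the set. Such infinite convolutions are classical [6].

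## 2. Proof of Theorem 1

Let $\xi_0,\xi_1,\dots$ be independent and uniformly distributed in the unit ball of $\mathbb C^d$, and set

$$
X=\xi_0+q\xi_1+q^2\xi_2+\cdots=\xi_0+qX'.
$$

Here $X'$ is a copy of $X$ independent of $\xi_0$. The law of $X$ is rotation-invariant and absolutely continuous, and $|X|\le 1/(1-q)\le 3/2$.

**Step 1: the walk rarely ends in $\Omega$.** Let $m(r)=\sup_z\mathbb P(z+rX\in\Omega)$. Fix $z$ and $r\in[h,1]$, take a hole $B_{\nu r}(y)\subset B_r(z)$, and write

$$
z+rX=(z+r\xi_0)+qrX',\qquad |qrX'|\le \nu r/2 .
$$

With probability $(\nu/2)^{2d}=1-\theta$, the point $z+r\xi_0$ lies in $B_{\nu r/2}(y)$. In that case the walk ends in the hole, hence almost surely outside $\Omega$. Given any other value of $\xi_0$, it ends in $\Omega$ with probability at most $m(qr)$. Therefore

$$
m(r)\le\theta\, m(qr)=q^\beta m(qr).
$$

So $r^\beta m(r)$ does not decrease when $r\in[h,1]$ is replaced by $qr$. Once $r<h$, it is at most $h^\beta$, because $m\le1$. Hence

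$$
m(r)\le (h/r)^\beta\qquad(0<r\le1). \tag{2}
$$

**Step 2: average over the endpoint.** Let $u(z)=|F(z)|^pe^{-p\pi|z|^2/2}$. For fixed $z$, the entire function $G(w)=F(z-w)\,e^{\pi w\cdot\bar z-\pi|z|^2/2}$ satisfies

$$
|G(w)|^p=e^{p\pi|w|^2/2}\,u(z-w).
$$

Let $Y$ be a rotation-invariant random vector with $|Y|\le s$. Taking expectations in $G(0)=\frac1{2\pi}\int_0^{2\pi}G(e^{it}Y)\,dt$ gives $G(0)=\mathbb E\,G(Y)$. By Jensen's inequality,

$$
u(z)=|G(0)|^p\le\mathbb E\,|G(Y)|^p\le e^{p\pi s^2/2}\;\mathbb E\,u(z-Y). \tag{3}
$$

Take $Y=rX$ with $r=1/(3\sqrt p)$ and $s=1/(2\sqrt p)$. Integrate (3) over $\Omega$, and use Fubini's theorem and (2):

$$
\int_\Omega u\;\le\; e^{\pi/8}\int_{\mathbb C^d}u(w)\,\mathbb P(w+rX\in\Omega)\,dw\;\le\; e^{\pi/8}\,3^\beta\,(h\sqrt p)^\beta\int_{\mathbb C^d}u .
$$

Finally, $3^\beta\le q^{-\beta}=1/\theta\le4/3$ and $e^{\pi/8}<3/2$. This proves (1). ∎

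The proof is now complete. The remaining sections explain the correction and record consequences.

## 3. The factor $p^{\beta/2}$ is necessary

**Proposition 2.** *Fix $d\ge1$, $0<\nu<1/2$ and $b>0$. Suppose that Theorem 1 holds with $C(p)h^b$ in place of $2(h\sqrt p)^\beta$. Then $C(p)\ge c\,p^{b/2}$ for all $p\ge1$, where $c=c(\nu,d)>0$. In particular, $C(p)$ is unbounded.*

*Proof.* Let $a=1-2\nu$ and $\Omega=\{|z|\le ah\}$. Given $B_r(z)$ with $r\ge h$, choose a unit vector $v$ with $z=|z|v$, and put $y=z+(1-\nu)rv$. Then $B_{\nu r}(y)\subset B_r(z)$, and every point of $B_{\nu r}(y)$ has modulus greater than $ar\ge ah$. So $\Omega$ is $\nu$-porous on scales $h$ to $1$.

For $F\equiv1$, the substitution $w=\sqrt p\,z$ gives

$$
\frac{\|F\mathbf 1_\Omega\|_p^p}{\|F\|_p^p}=\gamma(ah\sqrt p),\qquad\text{where}\quad \gamma(t)=2^{-d}\int_{|w|\le t}e^{-\pi|w|^2/2}\,dw .
$$

Taking $h=p^{-1/2}$ yields $C(p)\ge\gamma(a)\,p^{b/2}$. ∎

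The uniformity claimed in [9] rests on Lemma A.1 there, which says that the best concentration ratio for any $p\ge1$ is at most the best ratio for $p=1$. The same example contradicts that lemma. For a fixed small $h$, the ratio $\gamma(ah\sqrt p)$ tends to $1$ as $p\to\infty$, whereas every ratio for $p=1$ is at most $2h^\beta<1$. The gap is that complex interpolation between $\mathcal F^1$ and $\mathcal F^\infty$ gives $\mathcal F^p$ only up to equivalence of norms.

A constant independent of $p$ does exist after taking $p$-th roots. Since $2p^{\beta/2}\le2\sqrt p\le2^p$, Theorem 1 gives

$$
\|F\mathbf 1_\Omega\|_p\le 2\,h^{\beta/p}\,\|F\|_p\qquad(1\le p<\infty).
$$

## 4. The operator and time-frequency forms

For completeness we deduce the other forms of the principle for porous sets. These deductions follow [9]. Throughout, $\Omega$ is $\nu$-porous on scales $h$ to $1$.

**Toeplitz operators** [9, Theorem 3.1]. The Toeplitz operator $\mathcal T_\Omega$ on $\mathcal F^2$ is positive, with quadratic form $\|F\mathbf 1_\Omega\|_2^2$. Theorem 1 with $p=2$ gives

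$$
\|\mathcal T_\Omega\|\le 2^{1+\beta/2}h^\beta\le 3h^\beta .
$$

**The short-time Fourier transform** [9, Theorem 3.5]. Let $\phi_{(x,\omega)}(t)=2^{d/4}e^{2\pi i\omega\cdot t}e^{-\pi|t-x|^2}$. For a tempered distribution $f$, put $Vf(x,\omega)=\langle f,\phi_{(x,\omega)}\rangle$. Expanding the square gives the standard identity [5, Proposition 3.4.1]

$$
|Vf(x,-\omega)|=|\mathcal Bf(z)|\,e^{-\pi|z|^2/2},\qquad z=x+i\omega .
$$

Here $\mathcal Bf(z)=2^{d/4}\int f(t)e^{2\pi t\cdot z-\pi t\cdot t-\pi z\cdot z/2}\,dt$ is the Bargmann transform, an entire function. Reflection in $\omega$ preserves porosity, so

$$
\int_\Omega|Vf|^p\le 2\,(h\sqrt p)^\beta\int_{\mathbb R^{2d}}|Vf|^p\qquad(1\le p<\infty). \tag{4}
$$

This is the principle for the modulation space $M^p=\{f:Vf\in L^p\}$. Daubechies' localization operator $P_\Omega$ has quadratic form $\int_\Omega|Vf|^2$, and $\|Vf\|_{L^2}=\|f\|_{L^2}$. Hence $\|P_\Omega\|\le3h^\beta$.

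**Gabor multipliers** [9, Theorem 5.1]. Fix $L>0$ and put $s=Lh$. Let $\Lambda\subset\mathbb R^{2d}$ be a lattice with a fundamental region $A\subset B_s(0)$. Define

$$
\Lambda_\Omega=\{\lambda\in\Lambda:|\Omega\cap(\lambda+A)|>0\},\qquad \mathcal Gf=|A|\sum_{\lambda\in\Lambda_\Omega}\langle f,\phi_\lambda\rangle\phi_\lambda .
$$

Then, with $h'=\max(1,4L/\nu)\,h$,

$$
\|\mathcal G\|_{L^2\to L^2}\le 3\cdot4^de^{\pi L^2}\,(h')^{\beta(\nu/2,\,d)} .
$$

*Proof.* Let $\Omega'=\bigcup_{\lambda\in\Lambda_\Omega}B_s(\lambda)$. A point $w$ lies in at most $|B_{2s}|/|A|$ of these balls, because the corresponding cells $\lambda+A$ are essentially disjoint subsets of $B_{2s}(w)$. Applying (3) with $p=2$ and $Y$ uniform in $B_s(0)$, we get

$$
\langle\mathcal Gf,f\rangle=|A|\sum_{\lambda\in\Lambda_\Omega}|Vf(\lambda)|^2\le\frac{e^{\pi s^2}|A|}{|B_s|}\sum_{\lambda\in\Lambda_\Omega}\int_{B_s(\lambda)}|Vf|^2\le4^de^{\pi L^2}\int_{\Omega'}|Vf|^2 .
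$$

If $h'>1$, this already proves the claim. Otherwise let $h'\le r\le1$, so that $2s\le\nu r/2$, and let $B_{\nu r}(y)$ be a hole of $\Omega$. If $B_s(\lambda)$ meets $B_{\nu r/2}(y)$, then $\lambda+A\subset B_{\nu r}(y)$, so $\lambda\notin\Lambda_\Omega$. Thus $\Omega'$ is $\nu/2$-porous on scales $h'$ to $1$. Now apply (4) to $\Omega'$. ∎

## 5. Two variations of the proof

**Exponents $0<p<1$.** Inequality (3) still holds, because $\tau\mapsto|G(\tau Y)|^p$ is subharmonic on $\mathbb C$. Taking $r=1/3$ and $s=1/2$ gives (1) with the factor $2h^\beta$.

**A dimension-free exponent.** Suppose that $\Omega$ is porous on lines, a notion due to Cohen [3]: every segment of length $r\in[h,1]$ contains a point $y$ with $B_{\nu r}(y)\cap\Omega=\emptyset$. Use the steps $\xi_j=t_jv_j$, where $t_j$ is uniform in $[0,1]$, $v_j$ is uniform on the unit sphere, and all are independent.

In Step 1, condition on $v_0$ and choose $y$ on the segment from $z$ to $z+rv_0$. Then $z+r\xi_0\in B_{\nu r/2}(y)$ with conditional probability at least $\nu/2$. The proof therefore runs with $\theta=1-\nu/2\ge1/2$. It gives (1), in every dimension, with the factor

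$$
3\,(h\sqrt p)^{\beta_0},\qquad \beta_0=\frac{\log(1-\nu/2)}{\log(\nu/3)} .
$$
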